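\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Pairs of subgroups in groups with \\ positive rank gradient: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ and $B$ be finitely generated subgroups of infinite index in a finitely generated LERF group with positive rank gradient. Shusterman, extending a result of Olshanskii, proved that $A$ and some finite index subgroup of $B$ generate a subgroup of infinite index. We give a short proof that rests on a single rank estimate, and needs neither the profinite measure nor any count in finite quotients. It applies equally to LPF groups and to profinite groups.
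\end{abstract}

\section{Introduction}

Write $d(G)$ for the least number of generators of a finitely generated group $G$. Its rank gradient, a notion due to Lackenby \cite{L}, is
\begin{equation} \label{GradEq}
\nabla G := \inf \left\{ \frac{d(U)-1}{[G:U]} \ : \ U \leq G, \ [G:U] < \infty \right\}.
\end{equation}
When $\nabla G > 0$, a subgroup that lies deep in $G$ and has few generators must have infinite index. Separability is what allows one to place a given subgroup deep in $G$. The group $G$ is \textbf{LERF} if every finitely generated subgroup is an intersection of subgroups of finite index. Our purpose is to simplify the proof of the following result \cite[Theorem 1.1]{Sh}, which for free groups is due to Olshanskii \cite[Theorem 1.1]{Ol}.

\begin{theorem}[Shusterman] \label{MainThm}
Suppose that $G$ is finitely generated and LERF, and that $\nabla G > 0$. If $A,B \leq G$ are finitely generated and of infinite index, then $[G : \langle A \cup H \rangle] = \infty$ for some subgroup $H$ of finite index in $B$.
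\end{theorem}

The proof in \cite{Sh} has three stages. A first rank estimate gives a weak form of the theorem, in which both $A$ and $B$ are replaced by finite index subgroups. This is used to show that $AB$ is null for a `profinite measure' on $G$. An index computation in a finite quotient where $AB$ is sparse then leads to a second rank estimate, and to the theorem.

We need only an asymmetric version of the first estimate, \cite[Lemma 3.1]{Sh}. The new point is that one finite index normal subgroup $N$, \emph{chosen in terms of $B$ alone}, makes this estimate work against every finitely generated $C \leq N$ of infinite index, without shrinking $C$ and without leaving $N$. We may therefore start from $A \cap N$ and adjoin finite index subgroups of as many conjugates of $B$ as we like, one at a time.

The idea of conjugating by a transversal in $A$ is Olshanskii's \cite[Lemma 3.4]{Ol}. In his argument the subgroup already built shrinks at each step, and the conclusion comes from the fact that a nontrivial finitely generated normal subgroup of a free group has finite index. Here $A \cap N$ is kept intact, so the conclusion is immediate: $\langle A \cup H \rangle$ preserves a finite union of cosets of a subgroup of infinite index.

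Like \cite{Sh}, we prove the theorem under a weaker hypothesis, which comes from Cornulier \cite{C}. The group $G$ is \textbf{LPF} if each finitely generated subgroup $C$ of infinite index lies in subgroups of arbitrarily large finite index. LERF implies LPF: if $g_1C, \dots, g_kC$ are distinct, then a finite index subgroup that contains $C$ and misses all $g_i^{-1}g_j$ with $i \neq j$ has index at least $k$. The whole proof is in Section \ref{FGSec}. Sections \ref{CorSec} and \ref{ProSec} treat the consequences and the profinite case.

\section{Finitely generated subgroups} \label{FGSec}

We write $H^g := g^{-1}Hg$. The only outside result we use is Schreier's bound: if $H$ has finite index in a finitely generated group $B$, then $d(H) \leq [B:H]\,d(B)$.

\begin{lemma} \label{KeyLem}
Suppose that $G$ is finitely generated and LPF, that $\nabla G > 0$, and that $B \leq G$ is finitely generated and of infinite index. Then $G$ has a normal subgroup $N$ of finite index with the following property. For every finitely generated $C \leq N$ of infinite index and every $g \in G$, there is a finite index subgroup $H$ of $B$ such that $\langle C \cup H^g \rangle$ is again a finitely generated subgroup of $N$ of infinite index.
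\end{lemma}

\begin{proof}
By LPF, $B$ lies in a finite index subgroup $V$ of $G$ with
\begin{equation} \label{VEq}
1 + d(B) \leq [G:V]\,\nabla G.
\end{equation}
Let $N$ be the normal core of $V$, and let $C$ and $g$ be given. As $N$ is normal, we may replace $C$ by $gCg^{-1}$ and assume that $g = 1$.

By LPF, $C$ lies in a subgroup of finite index at least $[G:V]\,d(C)$ in $G$. Its intersection $U$ with $N$ satisfies $C \leq U \leq N$ and $d(C) \leq [V:U] < \infty$. Put
\[
H := B \cap U, \qquad D := \langle C \cup H \rangle \leq U.
\]
Since $B \leq V$, we have $[B:H] \leq [V:U]$, so Schreier's bound and \eqref{VEq} give
\begin{equation} \label{RankEq}
d(D) \leq d(C) + [V:U]\,d(B) \leq [V:U]\bigl(1 + d(B)\bigr) \leq [G:U]\,\nabla G.
\end{equation}
By \eqref{GradEq}, every finite index subgroup of $U$ needs more than $[G:U]\,\nabla G$ generators. Hence $D$ has infinite index.
\end{proof}

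Theorem \ref{MainThm} is a special case of the next statement, which is \cite[Theorem 3.4]{Sh}.

\begin{theorem} \label{LPFThm}
Suppose that $G$ is finitely generated and LPF, and that $\nabla G > 0$. If $A,B \leq G$ are finitely generated and of infinite index, then $[G : \langle A \cup H \rangle] = \infty$ for some subgroup $H$ of finite index in $B$.
\end{theorem}

\begin{proof}
Take $N$ from Lemma \ref{KeyLem}, and write $A = T(A \cap N)$ with $T \subseteq A$ finite. The subgroup $A \cap N$ is finitely generated and has infinite index in $G$. Starting from it, apply the lemma once for each $t \in T$, each time to the subgroup produced by the previous step. We obtain finite index subgroups $H_t \leq B$ such that
\[
C := \Bigl\langle (A \cap N) \cup \bigcup_{t \in T} (H_t)^t \Bigr\rangle
\]
has infinite index in $G$. The subgroup $H := \bigcap_{t \in T} H_t$ has finite index in $B$.

The set $AC = TC$ is stable under left multiplication by $A$. It is also stable under left multiplication by $H$, because $HtC = tH^tC = tC$ for $t \in T$. As it contains $1$, we get
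\begin{equation} \label{CosetEq}
\langle A \cup H \rangle \subseteq TC.
\end{equation}
Finitely many left translates of $TC$ cannot cover $G$, so $\langle A \cup H \rangle$ has infinite index.
\end{proof}

\section{Corollaries} \label{CorSec}

The results of \cite{Sh} on products of subgroups do not require the profinite measure either. We use the induction of \cite[Corollary 4.1]{Sh}, applied to cosets.

\begin{corollary} \label{ProdCor}
Let $G$ be as in Theorem \ref{LPFThm}, and let $H_1, \dots, H_n \leq G$ be finitely generated and of infinite index. Then $H_1 \cdots H_n \subseteq CF$ for some finitely generated $C \leq G$ of infinite index and some finite $F \subseteq G$. In particular, $H_1 \cdots H_n \neq G$.
\end{corollary}

\begin{proof}
The case $n = 1$ is trivial. For $n \geq 2$, Theorem \ref{LPFThm} provides a finite index subgroup $H$ of $H_n$ such that the finitely generated subgroup $D := \langle H_{n-1} \cup H \rangle$ has infinite index. Writing $H_n = HR$ with $R$ finite, we have
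\[
H_1 \cdots H_n \subseteq (H_1 \cdots H_{n-2}D)R,
\]
and the induction hypothesis applies to the product in parentheses.
\end{proof}

For each finite index subgroup $W \geq C$, the product lies in at most $|F|$ cosets of $W$. By LPF the ratio $|F|/[G:W]$ can be made arbitrarily small, so the closure of the product in the profinite completion of $G$ has Haar measure zero. This recovers \cite[Corollary 4.1]{Sh}.

The transitive action of \cite[Theorem 1.3]{Sh}, in which finitely generated subgroups of infinite index have finite orbits, is derived there from the statement of Theorem \ref{LPFThm} and residual finiteness. That derivation is unaffected, and we do not repeat it.

\section{Profinite groups} \label{ProSec}

In this section subgroups are closed, generation is topological, and the infimum in \eqref{GradEq} runs over open subgroups. We obtain \cite[Theorem 5.1]{Sh}.

\begin{theorem}
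Suppose that $\Gamma$ is a finitely generated profinite group with $\nabla \Gamma > 0$. If $A,B \leq \Gamma$ are finitely generated and of infinite index, then $[\Gamma : \langle A \cup H \rangle] = \infty$ for some open subgroup $H$ of $B$.
\end{theorem}

\begin{proof}
Every closed subgroup is an intersection of open ones, so the analogue of LPF holds. Schreier's bound holds for open subgroups \cite[Corollary 3.6.3]{RZ}. The proofs in Section \ref{FGSec} therefore apply with `open' in place of `finite index'. The inclusion \eqref{CosetEq} persists for the closed subgroup generated by $A \cup H$, since $TC$ is closed.
\end{proof}

The proof of Corollary \ref{ProdCor} carries over as well. Thus a product of finitely many finitely generated subgroups of infinite index in $\Gamma$ has Haar measure zero, which is \cite[Theorem 5.2]{Sh}.

\end{document}
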